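\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\e}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\inn}[1]{\left\langle#1\right\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Tr}{Tr}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
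\newtheorem*{corC}{Corollary C}

\title[Projection of a test configuration: a short proof]
{Projection of a test configuration to vector fields: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hisamoto proved that the projection of a torus-equivariant test configuration
to holomorphic vector fields has the same moments as the $L^2$-projection of
the tangent vector of the associated weak geodesic ray. We give a short direct
proof. It rests on two inequalities for a single weight vector, one from the
maximality of the ray and one from Berndtsson's convexity theorem. The argument
needs no regularity of the ray, no computation of Monge--Amp\`ere masses and no
Riemann--Roch formula. It also gives the joint distribution of the weights.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix an ample line bundle $L$ on a smooth complex projective variety $X$ of
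dimension $n$, and a smooth fiber metric $e^{-2\phi}$ whose curvature
$\omega=dd^c\phi$ is a K\"ahler form. Put $V=\int_X\omega^n$,
$H_k=H^0(X,L^{\otimes k})$ and $N_k=\dim H_k$. A normal test configuration
$(\cX,\cL)$ has two infinitesimal descriptions. The algebraic one is the
trace-free generator $A_k$ of the $\C^*$-action on
$H^0(\cX_0,\cL_0^{\otimes k})$, for sufficiently divisible $k$. The analytic
one is the tangent $\dot\phi^0$ of the weak geodesic ray $\phi^t$ that starts
at $\phi^0=\phi$.

Now let $T\subseteq\Aut^0(X,L)$ be an algebraic torus containing the scalars,
with maximal compact subgroup $S$. Suppose that $T$ acts on $(\cX,\cL)$ and
that $S$ preserves $\omega$. A vector $v\in\ft_\R$ also has two descriptions:
its trace-free generator $B_k(v)$ on $H^0(\cX_0,\cL_0^{\otimes k})$, and its
Hamilton function $u_v$ of mean zero. Following \cite{Sze06}, let $P_k$ be the
orthogonal projection onto $\{B_k(v):v\in\ft_\R\}$ for the Killing form. Let $P$
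be the $L^2(X,\omega^n)$-orthogonal projection onto
$\Ham_0(\ft,\omega)=\{u_v:v\in\ft_\R\}$. Our aim is a simple proof of the main
theorem of \cite{His16}.

\begin{thmA}[Hisamoto]
Suppose that the normal test configuration $(\cX,\cL)$ is $T$-equivariant and
that $\omega$ is $S$-invariant. Then every integer $p\geq1$ satisfies
\[
\lim_{k\to\infty}\frac{\Tr P_k(A_k)^p}{k^pN_k}
=\frac1V\int_X P(\dot\phi^0)^p\,\omega^n .
\]
\end{thmA}

The proof in \cite{His16} first shows that the tangents of the Bergman rays
converge in $L^p$. This uses the $C^{1,\alpha}$-regularity of the ray
\cite{PS10}, together with the convergence of the mean values, for which it
refers to \cite{His12}. It then passes to traces by equivariant Chern--Weil
theory and the Tian--Zelditch--Catlin expansion. The paper \cite{His12} rests in
turn on a Monge--Amp\`ere formula for volumes of graded linear series and on the
description of the ray in \cite{RWN14}. Yao \cite{Yao19} studied the pairing of
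a test configuration with a vector field through equivariant Euler
characteristics. Finski \cite{Fin24} proved the stronger result that the weight
operator is asymptotically a Toeplitz operator with the tangent of the ray as
symbol, by way of an analysis of transfer operators between $L^2$-norms.

We use none of these results. We obtain Theorem A from the following statement,
in which $u_0=\dot\phi^0-V^{-1}\int_X\dot\phi^0\omega^n$. The statement can also
be deduced from \cite{His12} or \cite{Fin24}; our contribution is the proof.

\begin{thmB}
In the setting of Theorem A, let $v_1,\dots,v_d\in\ft_\R$. The joint eigenvalues
of the commuting operators $A_k/k,B_k(v_1)/k,\dots,B_k(v_d)/k$ are uniformly
bounded, and for every continuous $F\colon\R^{d+1}\to\R$,
\[
\lim_{k\to\infty}\frac1{N_k}\Tr
F\Big(\frac{A_k}k,\frac{B_k(v_1)}k,\dots,\frac{B_k(v_d)}k\Big)
=\frac1V\int_X F(u_0,u_{v_1},\dots,u_{v_d})\,\omega^n .
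\]
\end{thmB}

The idea is to look at one section at a time. A weight vector $s$ of unit norm
and weight $\lambda$ defines a probability measure
$\nu_s=\abs{s}^2e^{-2k\phi}\omega^n$. Maximality of the ray leaves almost no
mass where $\dot\phi^0$ is smaller than $\lambda/k$. Convexity of a dual norm
shows that the $\nu_s$-mean of $\dot\phi^0$ is at most $\lambda/k+O(1/k)$.
So $\nu_s$ concentrates near the level set $\{\dot\phi^0=\lambda/k\}$, and
summing over an orthonormal basis gives Theorem B. The analytic inputs are the
envelope definition of the ray, the leading term of the Bergman function, and
Berndtsson's convexity theorem. We recall the short proof of the last one from
H\"ormander's estimate.

Both inequalities have antecedents. Maximality is used in a similar way in
\cite{RWN14} and \cite[Lemma 3.2]{His16}. Berndtsson \cite{Bern09b}
differentiated a comparison of $L^2$-norms at the ends of a geodesic
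\emph{segment} to find its spectral measure. Bounding a convex dual norm by its
behavior at infinity is the method of Berndtsson and Lempert \cite{BL16}; see
\cite{Bern17} and \cite{DX20} for its relation to filtrations. Here the behavior
at infinity is read off from a Laurent expansion along $\cX_0$.

The same argument identifies the reduced $L^p$-norm of \cite{His16}.

\begin{corC}
In the setting of Theorem A, every real $p\geq1$ satisfies
\[
\lim_{k\to\infty}\frac{\Tr\abs{A_k-P_k(A_k)}^p}{k^pN_k}
=\frac1V\int_X\abs{u_0-P(u_0)}^p\omega^n .
\]
\end{corC}

\section{Preliminary materials}

Throughout, $k$ is large and sufficiently divisible. For a bounded weight $\psi$
on $L$ we write $\norm{s}_{k\psi}^2=\int_X\abs{s}^2e^{-2k\psi}\omega^n$. Unless
stated otherwise, $H_k$ carries the norm $\norm{\cdot}_{k\phi}$. A unit vector
$s\in H_k$ defines the probability measure
$\nu_s=\abs{s}^2e^{-2k\phi}\omega^n$.

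\subsection{Torus action, Hamilton function}

An element $g\in T$ acts on sections by $(g^*s)(x)=g^{-1}s(gx)$, and on weights
in such a way that
\begin{equation}\label{pullback}
\abs{g^*s}e^{-kg^*\phi}=(\abs{s}e^{-k\phi})\circ g .
\end{equation}
For $g\in S$ the difference $g^*\phi-\phi$ is pluriharmonic, hence constant.
These constants form a continuous homomorphism $S\to\R$, so they vanish. Thus
$\phi$ and the inner product of $H_k$ are $S$-invariant.

Let $\ft_\R$ be the real span of the one-parameter subgroups of $T$. For
$v\in\ft_\R$ put
\[
u'_v=\frac{d}{dt}\Big|_{t=0}\exp(tv)^*\phi,
\qquad u_v=u'_v-\frac1V\int_Xu'_v\,\omega^n .
\]
In a local trivialization with fiber coordinate $y$, write $v$ as
$v^{1,0}+\ell\,y\partial_y$ with $\ell$ holomorphic. Then
$u'_v=\operatorname{Re}(2v^{1,0}\phi-\ell)$, and the corresponding imaginary
part vanishes by $S$-invariance. Hence
$\bar\partial u_v=2\,i_{v^{1,0}}\partial\bar\partial\phi$. So $u_v$ is the
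normalized Hamilton function of $v$, up to a universal factor that does not
affect $\Ham_0(\ft,\omega)$. It vanishes exactly when $v$ is a scalar.

\subsection{Test configurations and adapted bases}

A normal test configuration is a normal variety $\cX$ with a flat projective
morphism $\tau\colon\cX\to\C$, a relatively ample $\Q$-line bundle $\cL$, a
$\C^*$-action on $(\cX,\cL)$ lifting the standard one on $\C$, and an
identification $(\cX_1,\cL_1)=(X,L)$. It is $T$-equivariant if the $T$-action
extends to $(\cX,\cL)$, preserving $\tau$ and commuting with $\C^*$.

The $\C^*$-action identifies $\cX\setminus\cX_0$ with $X\times\C^*$, and $\cL$
with $\pi^*L$ there, where $\pi$ is the projection to $X$. For $s\in H_k$, the
section $\bar s=\pi^*s$ is a rational section of $\cL^{\otimes k}$. We use the
filtration of \cite{WN12},
\[
\cF^\lambda=\{s\in H_k:\tau^{-\lambda}\bar s\in H^0(\cX,\cL^{\otimes k})\},
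\qquad\lambda\in\Z .
\]
The weight decomposition of $H^0(\cX,\cL^{\otimes k})$ is
$\bigoplus_\lambda\{\tau^{-\lambda}\bar s:s\in\cF^\lambda\}$. Reducing modulo
$\tau$ and using Serre vanishing gives a $T$-equivariant isomorphism
\[
H^0(\cX_0,\cL_0^{\otimes k})\simeq
\bigoplus_\lambda\cF^\lambda/\cF^{\lambda+1},
\]
under which the generator of the $\C^*$-action is multiplication by $\lambda$ on
the $\lambda$-th summand.

The orthogonal complement of $\cF^{\lambda+1}$ in $\cF^\lambda$ is $S$-stable,
so it is an orthogonal sum of weight spaces. Therefore $H_k$ has an orthonormal
basis $s_1,\dots,s_{N_k}$ such that
\begin{equation}\label{basis}
s_i\in\cF^{\lambda_i},\qquad s_i\perp\cF^{\lambda_i+1},\qquad
\exp(tv)^*s_i=e^{t\mu_i(v)}s_i\quad(v\in\ft_\R).
\end{equation}
In the induced basis of $H^0(\cX_0,\cL_0^{\otimes k})$, the operators $A_k$ and
$B_k(v)$ are the trace-free parts of the real diagonal matrices
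$\operatorname{diag}(\lambda_i)$ and $\operatorname{diag}(\mu_i(v))$.

\subsection{The weak geodesic ray}

Let $\Phi$ be the Perron envelope of the plurisubharmonic (psh) weights on
$\cL$ over $\{\abs\tau<1\}$ whose boundary values are at most $\pi^*\phi$. By
\cite[\S2]{Berm16}, $\Phi$ is psh, bounded and rotation invariant, it attains
the boundary value $\pi^*\phi$ uniformly, and it is the bounded solution of
$(dd^c\Phi)^{n+1}=0$ with that boundary value. It makes no difference whether
the competitors are required to be bounded, since we may take their maximum with
$\Phi$. The associated ray is defined by
\[
\Phi|_{\cX_\tau}=\pi^*\phi^t,\qquad t=-\log\abs\tau\geq0 .
\]
The normalization by trace-free weights, as in \cite{PS07} and \cite{His16},
adds a constant multiple of $t$ to this ray. That changes neither $u_0$ nor
$P(\dot\phi^0)=P(u_0)$.

The ray is convex in $t$, and there is a constant $M$ with
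\begin{equation}\label{lip}
\abs{\phi^t-\phi}\leq Mt .
\end{equation}
Indeed, some $\cL^{\otimes r}$ is generated by finitely many sections
$\tau^{-m_l}\bar\sigma_l$. As $\Phi$ is bounded, we have
$\phi^t=\max_l r^{-1}(\log\abs{\sigma_l}+m_lt)+O(1)$, and so
$\abs{\phi^t-\phi}\leq Mt+O(1)$. Convexity removes the $O(1)$ from the upper
bound. The weight $\pi^*\phi+M\log\abs\tau$ is bounded above near $\cX_0$, so it
extends to a competitor in the envelope. This gives the lower bound.

Consequently the difference quotients
\[
q_t=(\phi^t-\phi)/t
\]
take values in $[-M,M]$ and decrease pointwise to $\dot\phi^0$ as
$t\downarrow0$. We need no further information about $\dot\phi^0$.

\subsection{Two facts on $L^2$-norms}

\begin{thm}[\cite{Tia90}, \cite{Bou90}]\label{tian}
The Bergman function $\rho_k=\sum_i\abs{s_i}^2e^{-2k\phi}$ satisfies
$V\rho_k/N_k\to1$ uniformly on $X$.
\end{thm}

In particular $\rho_k\leq2N_k/V$ for large $k$. Note also that
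$\sum_i\nu_{s_i}=\rho_k\,\omega^n$.

For the second fact, let $\det\omega$ denote the local density of $\omega^n$,
and fix an integer $a\geq0$ for which $2a\phi-\log\det\omega$ is strictly psh.
For $k>a$, define norms on $H_k$ by
\[
\norm{s}_t^2=\int_X\abs{s}^2e^{-2(k-a)\phi^t-2a\phi}\,\omega^n ,
\]
and let $\norm{\cdot}_t^*$ be the dual norms. Thus
$\norm{\cdot}_0=\norm{\cdot}_{k\phi}$.

\begin{thm}[Berndtsson \cite{Bern09a}]\label{convex}
For every nonzero $\xi\in H_k^*$, the function $t\mapsto\log\norm{\xi}_t^*$ is
convex on $(0,\infty)$.
\end{thm}

This holds for every locally bounded psh family of weights and does not involve
the test configuration. We recall the argument, which the reader may skip.

\begin{proof}
Regard $H_k$ as the space of holomorphic $n$-forms with values in
$L^{\otimes k}\otimes K_X^{-1}$. Then
$\norm{s}_t^2=\int_X\abs{s}^2e^{-\psi}$ with
$\psi=2(k-a)\phi^t+2a\phi-\log\det\omega$. This weight is psh in $(x,\tau)$ and
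strictly psh in $x$.

Suppose first that $\psi$ is smooth. Let $\sigma=\sigma_t\in H_k$ represent
$\xi$ for the inner product $\inn{\cdot,\cdot}_t$, and put
$h=\norm{\sigma}_t^2=(\norm{\xi}_t^*)^2$. Differentiating
$\xi=\inn{\cdot,\sigma}_t$ shows that $\eta=\dot\psi\sigma-\dot\sigma$ is
orthogonal to $H_k$. Hence
\[
\dot h=\inn{\dot\sigma,\sigma}_t=\int_X\dot\psi\abs\sigma^2e^{-\psi},\qquad
\ddot h=\int_X\ddot\psi\abs\sigma^2e^{-\psi}
+\norm{\dot\sigma}_t^2-\norm{\eta}_t^2 .
\]
H\"ormander's estimate \cite{Dem82} for a form orthogonal to the holomorphic
ones reads $\norm{\eta}_t^2\leq\int_X\lvert\bar\partial\eta\rvert^2e^{-\psi}$,
with lengths measured by $\sqrt{-1}\partial\bar\partial\psi$ on $X$. Here
$\bar\partial\eta=\bar\partial\dot\psi\wedge\sigma$, and plurisubharmonicity
gives $\lvert\bar\partial\dot\psi\rvert^2\leq\ddot\psi$. So
$\ddot h\geq\norm{\dot\sigma}_t^2\geq\dot h^2/h$, and $\log h$ is convex.

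In general, work over a relatively compact annulus in $\{0<\abs\tau<1\}$. By
\cite[Theorem 2]{BK07}, the bounded function $\phi^t-\phi$ is there a decreasing
limit of smooth functions $U_j$ with
$\omega+dd^cU_j\geq-\delta_j(\omega+dd^c\abs\tau^2)$ and $\delta_j\to0$. Average
$U_j$ over $\arg\tau$, and replace $\phi^t$ by $\phi+U_j+\delta_j\abs\tau^2$.
For large $j$ the strict positivity of $2a\phi-\log\det\omega$ absorbs the loss
$\delta_j\omega$, so the smooth case applies. The norms converge for each $t$,
and convexity passes to the limit.
\end{proof}

\section{Concentration of weight vectors}

\subsection{Proof of the main theorem}

We take the basis \eqref{basis}, write $\nu_i=\nu_{s_i}$ and $x_+=\max(x,0)$,
and put
\[
t_k=k^{-1/2},\qquad \e_k=\frac{\log(1+2N_k)}{2kt_k}\longrightarrow0 .
\]
The first inequality comes from maximality. Its proof also handles the torus.

\begin{lem}\label{first}
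For every $i$ and every $v\in\ft_\R$,
\[
\int_X\Big(\frac{\lambda_i}k-q_{t_k}\Big)_+d\nu_i\leq\e_k,
\qquad
\int_X\Big\lvert u'_v-\frac{\mu_i(v)}k\Big\rvert\,d\nu_i\leq2\e_k+C_vt_k ,
\]
where $C_v$ is independent of $k$ and $i$.
\end{lem}

\begin{proof}
Write $s=s_i$, $t=t_k$ and $m=\sup_X\abs se^{-k\phi}$. Then
$m^2\leq\sup\rho_k\leq2N_k/V$. Suppose that a bounded function $g$ satisfies
\begin{equation}\label{peak}
\abs se^{-k\phi}\,e^{ktg}\leq m .
\end{equation}
Then $\int_Xe^{2ktg_+}d\nu_i\leq1+Vm^2\leq1+2N_k$, and Jensen's inequality gives
$\int_Xg_+\,d\nu_i\leq\e_k$.

Since $s\in\cF^{\lambda_i}$, the weight
$k^{-1}\log(\abs{\tau^{-\lambda_i}\bar s}/m)$ is a competitor in the envelope,
so it is at most $\Phi$. On $\abs\tau=e^{-t}$ this is \eqref{peak} with
$g=\lambda_i/k-q_t$, which proves the first estimate.

By \eqref{pullback} and \eqref{basis}, inequality \eqref{peak} also holds for
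the two functions
\[
g=\pm\frac{\mu_i(v)}k-\frac{\exp(\pm tv)^*\phi-\phi}t
=\pm\Big(\frac{\mu_i(v)}k-u'_v\Big)+O(t).
\]
Adding the two resulting bounds proves the second estimate.
\end{proof}

For the opposite inequality we need the growth of the dual norms. The constant
$C$ in the next lemma is not controlled, but convexity will remove it.

\begin{lem}\label{growth}
There is a constant $b$, depending only on $\cX$, with the following property.
If $\xi\in H_k^*$ vanishes on $\cF^\lambda$, then for some $C=C(k,\lambda,\xi)$,
\[
\abs{\xi(s)}\leq Ce^{(\lambda+b)t}\norm{s}_{k\phi^t}
\qquad\text{for all $s\in H_k$ and all large $t$.}
\]
\end{lem}

\begin{proof}
Let $E$ be a component of $\cX_0$, of multiplicity $m$. Since $\cX$ is normal
and $X$ is projective, $\cX$ is smooth and $\pi$ extends holomorphically near a
general point of $E$. There we choose a small polydisc with coordinates
$(w,z)\in\Delta\times D\subset\C\times\C^n$ such that $\tau=w^m$, and we
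trivialize $\cL^{\otimes k}$ near its closure.

The map $\pi$ sends each fiber $\cX_\tau$, $\tau\neq0$, isomorphically onto $X$.
So the Jacobian $\det(\partial\pi/\partial z)$ can vanish only on $\{w=0\}$, and
it is a power of $w$ times a unit. Thus on each slice $\{w\}\times D$ we have
$\pi^*\omega^n\geq c\abs\tau^{2b}dV(z)$, for constants $b\geq0$ and $c>0$. We
take one $b$ that works for all $E$.

Expand $\bar s=\sum_jf_j(z)w^j$. As $\Phi$ is bounded, for $\abs w^m=e^{-t}$ we
get
\[
\int_D\abs{\bar s(w,z)}^2dV(z)
\leq Ce^{2bt}\int_{\cX_\tau}\abs{\bar s}^2e^{-2k\Phi}\pi^*\omega^n
=Ce^{2bt}\norm{s}_{k\phi^t}^2 .
\]
Averaging over $\arg w$ and using Parseval's identity, we obtain
\begin{equation}\label{laurent}
\norm{f_j}_{L^2(D)}\leq Ce^{(j/m+b)t}\norm{s}_{k\phi^t}.
\end{equation}

Let $Q(s)$ be the maximum of $\norm{f_j}_{L^2(D)}$ over all $E$ and all
$j<m\lambda$. This is a seminorm on $H_k$. If $Q(s)=0$, then
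$\tau^{-\lambda}\bar s$ has no pole along any $E$, so $s\in\cF^\lambda$ by
normality and $\xi(s)=0$. Since $H_k$ is finite dimensional, it follows that
$\abs\xi\leq CQ$. Now apply \eqref{laurent}.
\end{proof}

\begin{lem}\label{second}
There is a constant $C_0$, independent of $k$ and $i$, such that
\[
\int_X\dot\phi^0\,d\nu_i\leq\frac{\lambda_i+C_0}k .
\]
\end{lem}

\begin{proof}
The functional $\xi=\inn{\cdot,s_i}_0$ vanishes on $\cF^{\lambda_i+1}$. By
\eqref{lip} we have $\norm{\cdot}_{k\phi^t}\leq e^{aMt}\norm{\cdot}_t$. So
Lemma \ref{growth} gives
\[
\log\norm\xi_t^*\leq(\lambda_i+b')t+O(1)\quad(t\to\infty),
\qquad b'=1+b+aM .
\]
The left side is convex by Theorem \ref{convex}, is continuous at $t=0$ by
\eqref{lip}, and vanishes there. Hence it is at most $(\lambda_i+b')t$ for
\emph{all} $t\geq0$. Since $1=\xi(s_i)\leq\norm\xi_t^*\norm{s_i}_t$, we find
\[
\int_Xe^{-2(k-a)tq_t}\,d\nu_i=\norm{s_i}_t^2\geq e^{-2(\lambda_i+b')t}.
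\]
Both sides tend to $1$ as $t\downarrow0$. Comparing their derivatives at $t=0$,
by dominated convergence, gives
$(k-a)\int_X\dot\phi^0d\nu_i\leq\lambda_i+b'$. We may take $C_0=b'+aM$.
\end{proof}

The two inequalities together give the concentration.

\begin{prop}\label{concentration}
The numbers $\lambda_i/k$ are uniformly bounded, and
\[
\lim_{k\to\infty}\frac1{N_k}\sum_i\int_X
\Big\lvert\dot\phi^0-\frac{\lambda_i}k\Big\rvert\,d\nu_i=0 .
\]
\end{prop}

\begin{proof}
Lemmas \ref{first} and \ref{second} give
$-M-C_0/k\leq\lambda_i/k\leq M+\e_k$. From $\abs x=x+2(-x)_+$ and
$q_{t_k}\geq\dot\phi^0$ we get
\[
\Big\lvert\dot\phi^0-\frac{\lambda_i}k\Big\rvert
\leq\Big(\dot\phi^0-\frac{\lambda_i}k\Big)
+2\Big(\frac{\lambda_i}k-q_{t_k}\Big)_++2(q_{t_k}-\dot\phi^0).
\]
Integrate against $\nu_i$ and average over $i$. By the two lemmas and
$\rho_k\leq2N_k/V$, the result is at most
\[
\frac{C_0}k+2\e_k+\frac4V\int_X(q_{t_k}-\dot\phi^0)\,\omega^n .
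\]
This tends to $0$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem B]
Put
\[
f=(\dot\phi^0,u'_{v_1},\dots,u'_{v_d})\colon X\to\R^{d+1},\qquad
x_i=\frac1k\big(\lambda_i,\mu_i(v_1),\dots,\mu_i(v_d)\big).
\]
By Lemma \ref{first} and Proposition \ref{concentration}, the $x_i$ and the
values of $f$ lie in a fixed ball, and
$N_k^{-1}\sum_i\int_X\abs{f-x_i}d\nu_i\to0$. For a Lipschitz function $F$,
Theorem \ref{tian} therefore gives
\[
\frac1{N_k}\sum_iF(x_i)
=\int_XF(f)\,\frac{\rho_k}{N_k}\,\omega^n+o(1)
\longrightarrow\frac1V\int_XF(f)\,\omega^n .
\]
So the measures $N_k^{-1}\sum_i\delta_{x_i}$ converge weakly to
$f_*(\omega^n/V)$, with supports in a fixed ball. Their barycenters converge as
well, so the convergence persists when every measure is translated to have
barycenter $0$. This translation replaces the generators by their trace-free
parts, and $f$ by $(u_0,u_{v_1},\dots,u_{v_d})$.
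\end{proof}

\begin{proof}[Proof of Theorem A]
Choose $v_1,\dots,v_d\in\ft_\R$ so that the functions $u_j=u_{v_j}$ form a basis
of $\Ham_0(\ft,\omega)$ that is orthonormal for $\omega^n/V$. The $v_j$ span
$\ft_\R$ modulo scalars, so with $B_{j,k}=B_k(v_j)$ we can write
\[
P(\dot\phi^0)=\sum_{j=1}^dc_ju_j,\quad c_j=\frac1V\int_Xu_0u_j\,\omega^n,
\qquad P_k(A_k)=\sum_{j=1}^dc_{j,k}B_{j,k}.
\]
The Killing form is a multiple of the trace form. Thus the $c_{j,k}$ solve
\[
\sum_{l=1}^d\frac{\Tr B_{j,k}B_{l,k}}{k^2N_k}\,c_{l,k}
=\frac{\Tr A_kB_{j,k}}{k^2N_k},\qquad1\leq j\leq d .
\]
By Theorem B the matrix on the left tends to the identity, and the right side
tends to $c_j$. Hence $c_{j,k}\to c_j$. The polynomials
$(\sum_jc_{j,k}y_j)^p$ then converge to $F(y)=(\sum_jc_jy_j)^p$ uniformly on
bounded subsets of $\R^{d+1}$. Applying Theorem B to $F$ gives
\[
\lim_{k\to\infty}\frac{\Tr P_k(A_k)^p}{k^pN_k}
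=\frac1V\int_X\Big(\sum_{j=1}^dc_ju_j\Big)^p\omega^n
=\frac1V\int_XP(\dot\phi^0)^p\,\omega^n .\qedhere
\]
\end{proof}

\subsection{The reduced norm}

\begin{proof}[Proof of Corollary C]
Keep the notation of the last proof. The functions
$\lvert y_0-\sum_jc_{j,k}y_j\rvert^p$ converge to
$F(y)=\lvert y_0-\sum_jc_jy_j\rvert^p$ uniformly on bounded sets. Apply
Theorem B to $F$.
\end{proof}

When $T$ consists of the scalars, both projections vanish, and Corollary C is
the formula of \cite{His12} for the $p$-norm of a test configuration in terms of
$\dot\phi^0$.

\end{document}
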